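\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfe}{\mathfrak{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
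\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the analytic BPHZ theorem\\ for regularity structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chandra and Hairer on moment bounds and continuity for the BPHZ model of a regularity structure. The hypotheses are theirs: the noise is stationary, need not be Gaussian, and is controlled only through power-counting bounds on its cumulants.

The proof uses neither a forest formula nor a spectral gap inequality. An exact decomposition of the recentered kernels reduces the theorem to a bound on trees that are not recentered and whose kernels are cut off at given scales. That bound follows by induction on the size of the trees from one resummation, one Taylor estimate and one power-counting lemma.
\end{abstract}

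\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Regularity structures \cite{Hai14} give a meaning to subcritical equations such as
\[
(\partial_t-\mathcal L)\varphi=F(\varphi,\xi)\;,
\]
where $\mathcal L$ is elliptic and the random field $\xi$ is too rough for the right-hand side to be classically defined. The solution is obtained as a continuous function of a \emph{model}, which is a finite family of multilinear expressions $\hat\Pi_z\tau$ in the noise, indexed by trees $\tau$ and base points $z$. Two kinds of subtraction enter these expressions. Negative renormalization removes the divergences caused by subtrees of negative degree. Positive renormalization, or recentering, subtracts Taylor polynomials at $z$. The algebra of both was worked out in \cite{BHZ}, where the BPHZ model is defined. One then needs the stochastic estimate
\begin{equation}\label{e:goal}
\E\,\big|\hat\Pi_z\tau(\psi_z^\lambda)\big|^{2p}\lesssim\lambda^{2p|\tau|_\s}\;,
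\end{equation}
uniformly over regularizations of the noise.

Chandra and Hairer \cite{CH} proved \eqref{e:goal} for a very large class of noises, described by bounds on their cumulants. They expand the model as a sum over forests of divergent subtrees and sets of cut edges. This sum is regrouped for each assignment of scales, by means of the safe forests of \cite{FMRS} and a compatible rule for the cuts, and the resulting nested Taylor remainders are then estimated.

Later proofs \cite{LOTT,HS,BH} avoid diagrams by assuming a spectral gap inequality, a hypothesis which is neither stronger nor weaker than that of \cite{CH}. The flow approach of Duch \cite{Duch}, see also \cite{CF,BM}, bounds inductively the cumulants of a different family of objects, which are not recentered. As far as we know, the original argument has remained the only proof of the theorem in its full generality.

The goal of this article is to give a short proof in that generality. We expand the moment in \eqref{e:goal} into cumulants and fix one term, that is, one partition $\pi$ of the noises in $2p$ copies of $\tau$. A subtree is called \emph{closed} if $\pi$ does not connect it to the outside. The argument then has three steps.
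\begin{enumerate}
\item At any scale $2^{-n}$, a recentered kernel is the sum of the short-range part of the original kernel and of terms that are smooth at that scale. Using this identity from the root upwards cuts the tree into subtrees, each with its own scale and with no recentering inside it. The sum over these scales is geometric. Positive and negative renormalization therefore never have to be considered together.
\item We decompose the kernels of these subtrees dyadically, and sum back everything inside the maximal closed subtrees whose internal scales are finer than their external ones. Each of them becomes a single effective vertex. No subtraction is left outside these vertices, so we can take absolute values and count powers. The cumulants of order three and higher are neither decomposed nor differentiated.
\item The variation of an effective vertex between two consecutive scales involves only smaller trees, and so is controlled by the previous step. The BPHZ condition and Taylor's formula then bound the vertex itself, which closes the induction.
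\end{enumerate}

Several of the ingredients are classical. Effective vertices, and the idea of integrating their relevant part from large scales and their irrelevant part from small scales (Lemma~\ref{l:flow}), go back to \cite{Pol,GN}; see also \cite{Riv}. Their use for singular SPDEs in \cite{Duch} is the closest precursor of the third step, and the agreement of the resulting counterterms with those of \cite{BHZ} was shown in \cite{BM}. The splitting of a recentered kernel is the one behind the Schauder estimate of \cite[Sec.~5]{Hai14}. Power counting over clusters goes back to \cite{Wei} and was adapted to SPDEs in \cite{HQ}. The case distinction in Lemma~\ref{l:count}, and the idea of treating a singular covariance like a divergent subtree, are taken from \cite{CH}. What we believe to be new is the exact reduction \eqref{e:cut} of the recentered model to amplitudes at several scales, together with the resummation \eqref{e:resum} at fixed $\pi$. These two identities replace the forests, the cuts and their compatibility.

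The results are stated in Section~\ref{s:setting}, where we also list a few corrections that the printed statement in \cite{CH} requires. Section~\ref{s:formula} writes the moments in terms of deterministic amplitudes. Section~\ref{s:taylor} contains the Taylor estimate, and Section~\ref{s:scales} carries out the second and third steps. The first step is in Section~\ref{s:proofs}, where the theorems are proved. We use two outside results: the algebraic description of the BPHZ model from \cite{BHZ} and, for the continuity theorem only, the Kolmogorov criterion for models from \cite{Hai14}.

\section{Setting, assumptions, and the main theorems}\label{s:setting}

\subsection{Scalings, kernels and trees}

We write $\N=\{0,1,\dots\}$. Fix $d\ge1$ and a scaling $\s=(\s_1,\dots,\s_d)$ of positive integers, and set
\[
|\s|=\sum_i\s_i\;,\qquad |x|=\sum_i|x_i|^{1/\s_i}\;,\qquad |k|_\s=\sum_i\s_ik_i\qquad(x\in\R^d,\ k\in\N^d)\;.
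\]
For a multi-index in several variables, $|k|_\s$ is the sum over the variables. The symbol $1_i$ denotes a multi-index with a single non-zero entry, equal to $1$. We write $\psi_z^\lambda(x)=\lambda^{-|\s|}\psi(\lambda^{-\s}(x-z))$, where $\lambda^{-\s}x=(\lambda^{-\s_i}x_i)_i$. We fix a smooth $\chi\colon\R^d\to[0,1]$ equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$, and put $\chi_n(x)=\chi(2^{n\s}x)$.

There are finitely many \emph{noise types}, with homogeneities $|\mft|_\s\in(-|\s|,0)$, and finitely many \emph{kernel types}, with $|\mft|_\s\in(0,|\s|)$. Each kernel type comes with a function $K_\mft$, smooth away from $0$ and supported in the unit ball, such that for every $r$
\[
\|K_\mft\|_r=\max_{|k|_\s\le r}\ \sup_{x\ne0}|x|^{|\s|-|\mft|_\s+|k|_\s}|D^kK_\mft(x)|<\infty\;.
\]

A decorated tree $\tau=T^\mfn_\mfe$ consists of a finite rooted tree $T$, which we identify with its set of nodes, and of the following data. Each edge $e=(e_p,e_c)\in E(T)$, directed from parent to child, has a kernel type $\mft(e)$ and a multi-index $\mfe(e)$. Each node has a multi-index $\mfn(u)$. The nodes of a subset $L(T)$ carry in addition one noise each, of type $\mft(u)$. (In \cite{BHZ,CH} the noises are drawn as extra edges.)

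A \emph{subtree} $S$ is a non-empty connected set of nodes. It inherits a root $\rho_S$, edges $E(S)$ and noises $L(S)$. We write $|\mft(A)|_\s=\sum_{u\in A}|\mft(u)|_\s$ and $|\mfn(S)|_\s=\sum_{u\in S}|\mfn(u)|_\s$, and we set
\begin{gather*}
K_e=D^{\mfe(e)}K_{\mft(e)}\;,\qquad \beta_e=|\mft(e)|_\s-|\mfe(e)|_\s\;,\qquad |S|_\s=\sum_{e\in E(S)}\beta_e+|\mft(L(S))|_\s\;,\\
|\tau|_\s=|T|_\s+|\mfn(T)|_\s\;,\qquad \gamma_e=\beta_e+|T_e|_\s+|\mfn(T_e)|_\s\;,
\end{gather*}
where $T_e$ consists of $e_c$ and its descendants. The number of elements of a set $S$ is $\#S$.

\subsection{Bounds on cumulants}

A \emph{typed set} is a finite set whose elements have noise types. We fix a class of \emph{allowed} typed sets, which will index the non-vanishing cumulants. Allowed sets have at least two elements, their subsets with at least two elements are allowed, and every pair of equal types is allowed. For each allowed $B$ and non-empty $A\subset B$ we fix a number $\omega_B(A)$. It measures how singular the cumulant may be when the points of $A$ come together. All these data are invariant under type-preserving bijections.

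\begin{assumption}\label{a:omega}
One has $0\le\omega_B(A)\le-|\mft(A)|_\s$, with $\omega_B(\{u\})=0$ and $\omega_B(B)=-|\mft(B)|_\s$. If $\#B\ge3$ and $\#A\ge2$, then $\omega_B(A)<(\#A-1)|\s|$. If $B$ is a pair, then $\gamma_B=\omega_B(B)-|\s|$ is not in $\N$.
\end{assumption}

For $x\in(\R^d)^B$ with distinct coordinates, let $\cP_n(x)$ be the partition of $B$ into the connected components of the graph that joins $u$ and $v$ when $|x_u-x_v|\le2^{-n}$. Define
\begin{equation}\label{e:weight}
w_B(x)=\prod_{n\ge1}\ \prod_{A\in\cP_n(x)}2^{\omega_B(A)}\;.
\end{equation}
The partition $\cP_n(x)$ changes fewer than $\#B$ times as $n$ varies. Hence, if each $\cP_n(x)$ is replaced by a partition lying between $\cP_{n-c}(x)$ and $\cP_{n+c}(x)$ for a fixed $c$, then only boundedly many factors change, and $w_B$ changes by a bounded factor. We call this the \emph{stability} of $w_B$.

A translation invariant distribution $M$ on $(\R^d)^S$ with a distinguished variable can be written as
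\[
M(F)=\int M^\circ\big(F(y,y+\cdot\,)\big)\,dy\;,
\]
where $y$ is the distinguished variable and $M^\circ$ is a distribution in the others. If $S$ is a subtree, the distinguished variable is always that of the root. For a translation invariant $C$ on $(\R^d)^B$, let $\|C\|_B$ be the least $\Theta$ such that $|C|\le\Theta w_B$ off the diagonals and such that, if $B$ is a pair,
\begin{equation}\label{e:diag}
|C^\circ(\chi\,x^k)|\le\Theta\qquad\text{for }|k|_\s<\gamma_B\;.
\end{equation}

A \emph{smooth noise} is a centered stationary family $\xi=(\xi_\mft)$ of random smooth functions, whose derivatives have moments of all orders, and whose cumulant $C_B^\xi(x)$ of the variables $(\xi_{\mft(u)}(x_u))_{u\in B}$ vanishes unless $B$ is allowed. We set $\|\xi\|_N=\max_{\#B\le N}\|C_B^\xi\|_B$.

When two smooth noises $\xi,\bar\xi$ are compared, they are assumed to be jointly stationary, with joint cumulants vanishing on sets that are not allowed. We then let $\|\xi;\bar\xi\|_N$ be the maximum of $\|C_B-C_B^\xi\|_B$ over $\#B\le N$ and over all joint cumulants $C_B$ obtained by choosing $\xi$ or $\bar\xi$ at each element of $B$.

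\begin{remark}\label{r:c}
In \cite[App.~A.2]{CH} the bounds are expressed through a cumulant homogeneity $\mathfrak c$. They read $|C_B(x)|\lesssim\prod_a2^{\mathfrak c_{\mathbf T}(a)\mathbf s(a)}$, where the tree $\mathbf T$ records how the points cluster, $a$ runs over its inner nodes, and $2^{-\mathbf s(a)}$ is the size of the cluster $a$. The total exponent equals $\sum_{n\ge1}\sum_{a:\,\mathbf s(a)\ge n}\mathfrak c_{\mathbf T}(a)$.

Let $\omega_B(A)$ be the maximum of $0$ and of the sums $\sum_{b\ge a}\mathfrak c_{\mathbf T}(b)$, over all trees $\mathbf T$ having an inner node $a$ with set of leaves $A$. By stability, $\|\xi\|_N$ is bounded by a multiple of the norm $\|\xi\|_{N,\mathfrak c}$ of \cite{CH}. By telescoping, the same holds for $\|\xi;\bar\xi\|_N$. The inequalities in Assumption~\ref{a:omega} follow from the consistency conditions on $\mathfrak c$ and the standing assumption on homogeneities made there. The quantities $h$ and $j$ below are at least as large as their counterparts in \cite{CH}.
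\end{remark}

\subsection{Super-regular trees}

In the next two definitions, all typed sets take their types among those of $L(T)$. For a subtree $S$, set
\[
h(S)=\min\big\{-|\mft(A)|_\s-\omega_B(A)\ :\ \emptyset\ne A\subset L(S),\ B\supsetneq A\text{ allowed}\big\}\;,
\]
with $h(S)=0$ if $S$ has no noise. Note that $h(S)\le-|\mft(u)|_\s$ for every $u\in L(S)$. Let $j(S)$ be the infimum of $|\mft(D)|_\s+|\s|\#D$ over all non-empty typed sets $D$ such that $L(S)\sqcup D$ can be partitioned into allowed sets, each of which meets $L(S)$.

\begin{definition}
The tree $\tau$ is \emph{super-regular} if every subtree $S$ with $\#S\ge2$ satisfies
\begin{equation}\label{e:super}
|S|_\s+\min\big\{|\s|/2,\ h(S),\ j(S)\big\}>0\;.
\end{equation}
It is \emph{non-resonant} if $-|S|_\s\notin\N$ for all these subtrees and $\gamma_e\notin\N$ for all edges.
\end{definition}

Applied to a single edge, \eqref{e:super} gives $\beta_e>0$. Non-resonance can be arranged by an arbitrarily small decrease of the homogeneities.

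\subsection{Main results}

Let $\gamma_*$ be the largest of the $\gamma_B$, so that $\gamma_*<|\s|$. If $\gamma_*<0$, set $\cJ_0=\{0\}$. Otherwise set $\cJ_0=\{k:|k|_\s<\gamma_*\}\cup\{1_1,\dots,1_d\}$. A \emph{test function} is a smooth $\psi$, supported in a fixed ball, with $|D^k\psi|\le1$ for $k\in\cJ_0$. We write $\hat\Pi^\xi$ for the BPHZ model of a smooth noise $\xi$; its definition is recalled in Section~\ref{s:formula}.

\begin{theorem}\label{t:main}
Let Assumption~\ref{a:omega} hold, let $\tau=T^\mfn_\mfe$ be super-regular and non-resonant, and let $p\ge1$ be an integer. Set
\[
N=2p\,\#L(T)\;,\qquad r=|\s|(\#T+1)+|\mfn(T)|_\s\;,\qquad \|K\|=\prod_{e\in E(T)}\|K_{\mft(e)}\|_r\;.
\]
Then, uniformly over smooth noises $\xi,\bar\xi$, test functions $\psi$, $z\in\R^d$ and $\lambda\in(0,1]$,
\begin{align}
\E\big(\hat\Pi_z^\xi\tau(\psi_z^\lambda)\big)^{2p}&\lesssim\|K\|^{2p}\big(\|\xi\|_N\vee\|\xi\|_N^{N/2}\big)\lambda^{2p|\tau|_\s}\;,\label{e:main1}\\
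\E\big((\hat\Pi_z^\xi-\hat\Pi_z^{\bar\xi})\tau(\psi_z^\lambda)\big)^{2p}&\lesssim\|K\|^{2p}\big(1+\|\xi\|_N+\|\xi;\bar\xi\|_N\big)^{N/2}\|\xi;\bar\xi\|_N\,\lambda^{2p|\tau|_\s}\;.\label{e:main2}
\end{align}
If $N=0$, the bracket in \eqref{e:main1} is read as $1$.
\end{theorem}

\begin{remark}
By Remark~\ref{r:c}, this is the main estimate of \cite[Sec.~2.4]{CH}, with the following corrections to the statement printed there.
\begin{enumerate}
\item The norms of the noise appear there with fixed powers. Multiplying the noises by a constant shows that the powers have to depend on $N$.
\item Non-resonance and the condition $\gamma_B\notin\N$ are used there without being stated. Without them logarithms appear, already for a single noise with $\gamma_B=0$. The vanishing of the joint cumulants on sets that are not allowed is also implicit there.
\item The number of derivatives of the kernels there is $2|\s|\#T$. Our $r$ is no larger, unless $|\mfn(T)|_\s>|\s|(\#T-1)$. Some dependence on $\mfn$ is unavoidable, because $\hat\Pi_z\tau$ contains the derivatives of $K_e$ up to order $\gamma_e$.
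\item The test functions there have bounded derivatives for $|k|_\s\le r_0=\lceil-\min_\mft|\mft|_\s\rceil$. Since $\gamma_*<r_0$, they are covered unless $\gamma_*>0$ and $\s_i>r_0$ for some $i$. In that case they may oscillate freely in the direction $i$, and the bound can fail for a single noise. The $\mathcal C^{r_0}$ test functions of \cite{Hai14} are always covered.
\end{enumerate}
\end{remark}

We now turn to rough noises. Let $\mathscr N_N$ be the class of centered stationary random distributions $\xi=(\xi_\mft)$ with moments of all orders and the following properties. The cumulants $C_B$ vanish unless $B$ is allowed, and are smooth functions off the diagonals. If $\#B\ge3$, then $C_B$ is given by integration against this function. If $B$ is a pair, then $C_B^\circ(f)$ is given by such an integral whenever $D^kf(0)=0$ for $|k|_\s<\gamma_B$. Finally, with $d(x)=1\wedge\min_{u\ne v}|x_u-x_v|$,
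\[
\|\xi\|_N'=\|\xi\|_N+\max_{\#B\le N}\ \max_{u,i}\ \sup_x\frac{d(x)^{\s_i}\,|\partial_{x_{u,i}}C_B(x)|}{w_B(x)}<\infty\;.
\]
This quantity is dominated by the norm $\|\xi\|_{N,\mathfrak c,1}$ of \cite{CH}.

Given positive numbers $\kappa=(\kappa_\mft)$, the \emph{$\kappa$-penalized data} are obtained by lowering each noise homogeneity by $\kappa_\mft$ and raising $\omega_B(A)$ by $\sum_{u\in A}\kappa_{\mft(u)}$ when $\#A\ge2$. We write $\underline\kappa=\min_\mft\kappa_\mft$.

\begin{theorem}\label{t:cont}
Let $\mathscr T$ be the reduced regularity structure of \cite{BHZ} built from a complete subcritical rule and the $2\kappa$-penalized homogeneities. Suppose that, for every $\theta\in[0,2]$, the $\theta\kappa$-penalized data satisfy the hypotheses of Theorem~\ref{t:main} for all trees of negative degree in $\mathscr T$. Let $2p\underline\kappa>|\s|$, and let $N$ be $2p$ times the largest number of noises in such a tree.

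Then the map sending a smooth noise $\xi\in\mathscr N_N$ to its BPHZ model $Z^\xi$ has a unique extension to $\mathscr N_N$ with the following property. If $\xi^{(n)},\xi\in\mathscr N_N$, $\sup_n\|\xi^{(n)}\|'_N<\infty$ and $\xi^{(n)}\to\xi$ in probability as distributions, then $Z^{\xi^{(n)}}\to Z^\xi$ in probability in the space of admissible models.
\end{theorem}

The hypotheses of Theorem~\ref{t:main} are open conditions, so those of Theorem~\ref{t:cont} hold for all small $\kappa$ once they hold without penalization. The Gaussian theorem of \cite{CH} is the case in which only pairs are allowed.

For the rest of the article $\tau$ and $p$ are fixed as in Theorem~\ref{t:main}. By stationarity we take $z=0$.

\section{An explicit formula for the moments}\label{s:formula}

\subsection{The BPHZ renormalized tree}

To a subtree $A$ with $\#A\ge2$ we associate a \emph{counterterm}, namely a distribution on $(\R^d)^A$ of the form
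\begin{equation}\label{e:counter}
c_A(F)=\sum_{|k|_\s<-|A|_\s}\frac{g(A,k)}{k!}\int(D^kF)(y,\dots,y)\,dy\;.
\end{equation}
Here $k$ runs over multi-indices in the variables other than the root. Given kernels $J_e(x_{e_p},x_{e_c})$ and a subtree $S$, set
\[
\mathcal R_S[J]=\sum_\cA\ \prod_{A\in\cA}c_A\prod_{u\in L(S)\setminus\bigcup\cA}\xi_{\mft(u)}(x_u)\prod_{e\in E(S)\setminus E(\cA)}J_e\;.
\]
The sum is over all families $\cA$ of pairwise disjoint subtrees of $S$ with at least two nodes, and $E(\cA)$ is the set of their edges. For singular kernels, each term is understood as an iterated convolution, starting from the leaves. We use two choices of $J_e(y,w)$: the kernel $K_e(y-w)$ and its recentering
\[
H_e(y,w)=K_e(y-w)-\sum_{|k|_\s<\gamma_e}\frac{y^k}{k!}D^kK_e(-w)\;.
\]

\begin{lemma}\label{l:bphz}
Define the constants $g$, by recursion over the size of $S$, through
\begin{equation}\label{e:bphz}
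\big(\E\,\mathcal R_S[K]\big)^\circ(x^k)=0\qquad\text{for }\#S\ge2\text{ and }|k|_\s<-|S|_\s\;.
\end{equation}
Then $\hat\Pi_0\tau(\psi)=\mathcal R_T[H]\big(\psi(x_{\rho_T})\prod_{u\in T}x_u^{\mfn(u)}\big)$.
\end{lemma}

The term $\cA=\{S\}$ contributes $g(S,k)$ to \eqref{e:bphz} and the other terms involve smaller counterterms, so the recursion is well posed.

\begin{proof}
We recall the description of the model from \cite[Sec.~6, Thms~6.16 and~6.18]{BHZ}, which is also the definition used in \cite[Sec.~3]{CH}.\footnote{In \cite{BHZ} the kernels annihilate polynomials of low degree and planted trees receive no counterterm. For such kernels \eqref{e:bphz} gives planted trees a zero counterterm, so the two conventions agree.} One has $\hat\Pi_z=(g\otimes\Pi_z)\Delta^-$, with the following ingredients.
\begin{itemize}
\item The map $\Delta^-$ sums over families of disjoint subtrees $A$, over node decorations $\mfn_A$ moved into $A$, and over additional derivatives $\mfe_A$ on the edges outside $A$ whose parent is in $A$. The coefficient is $\binom{\mfn}{\mfn_A}/\mfe_A!$. In the right factor $A$ is contracted to a node. In the left factor it has the node decoration $k(u)=\mfn_A(u)+\sum_{e_p=u}\mfe_A(e)$.
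\item The character $g$ vanishes on such a tree unless $k(\rho_A)=0$ and $|A|_\s+|k|_\s<0$. It is determined by requiring that $(g\otimes\boldsymbol\Pi)\Delta^-$, applied to any of these trees, has zero mean at the origin. Here $\boldsymbol\Pi$ is the canonical multiplicative evaluation without recentering.
\item The canonical model $\Pi_z$ is multiplicative. On an edge, it convolves with the kernel and subtracts a Taylor polynomial at $z$. The extended decorations ensure that contractions do not affect the order of this polynomial: an edge $e$ with $\ell$ additional derivatives is expanded below the degree $\gamma_e-|\ell|_\s$.
\end{itemize}
For $z=0$, an edge with $\ell$ additional derivatives thus carries the kernel $D_y^\ell H_e$. By Leibniz's rule, the sum over $\mfn_A$ and $\mfe_A$ with given $k$ applies $g(A,k)D^k/k!$ to the product of the monomials and kernels attached to $A$, and then evaluates on the diagonal. This is the action of $c_A$. The same computation for $\boldsymbol\Pi$ turns the condition on $g$ into \eqref{e:bphz}.

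Two kinds of subtrees from \cite{BHZ} are missing from our sum, and neither contributes. For a single noise, $g=0$ because $\xi$ is centered. A subtree obtained from $S$ by omitting noises, one of them at $u$, has degree at least $|S|_\s-|\mft(u)|_\s\ge|S|_\s+h(S)>0$.
\end{proof}

Replace each $K_\mft$ in these formulas by $(1-\chi_{n_{\max}})K_\mft$. These kernels converge in $L^1$ as $n_{\max}\to\infty$, and all derivatives can be moved onto the smooth noise. Hence the constants $g$ converge, and so does $\hat\Pi_0\tau(\psi)$. By Fatou's lemma it suffices to prove Theorem~\ref{t:main} for the truncated kernels, uniformly in $n_{\max}$. From now on all kernels are therefore smooth, and
\[
K_e=\sum_{m\ge1}K_{e,m}\;,\qquad K_e^{>n}=\sum_{m>n}K_{e,m}
\]
are finite sums, where $K_{e,m}=D^{\mfe(e)}\big((\chi_{m-1}-\chi_m)K_{\mft(e)}\big)$ for $m\le n_{\max}$ and $K_{e,m}=0$ otherwise.

\subsection{Amplitudes for a fixed partition}

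Let $\bar T$ be the disjoint union of $2p$ copies of $T$. Fix a partition $\pi$ of its noise nodes into allowed sets, called \emph{blocks}, and a smooth translation invariant function $C_B$ for each block. A set of nodes is \emph{closed} if every block is either contained in it or disjoint from it.

\begin{definition}
A \emph{scaled forest} is a family $\cS=(S_i,n_i)_i$, where the $S_i$ are pairwise disjoint subtrees of $\bar T$ whose union $U$ is closed, and $n_i\in\N$. Its \emph{amplitude} is the distribution on $(\R^d)^U$ given by
\begin{equation}\label{e:W}
W_\cS=\sum_\cA\Lambda_\cA\prod_i\prod_{e\in E(S_i)\setminus E(\cA)}K_e^{>n_i}\;,\qquad
\Lambda_\cA=\prod_{A\in\cA}c_A^\pi\prod_{\substack{B\in\pi\\B\subset U\setminus\bigcup\cA}}C_B\;.
\end{equation}
Here $\cA$ runs over families of pairwise disjoint closed subtrees with at least two nodes, each contained in some $S_i$. If $\cS$ consists of one closed subtree $S$ with scale $n$, we write $M_{S,n}=W_\cS$ and call it an \emph{effective vertex}. The counterterms $c_S^\pi$ have the form \eqref{e:counter} and are defined recursively by
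\begin{equation}\label{e:bphzpi}
M_{S,0}^\circ(x^k)=0\qquad\text{for }|k|_\s<-|S|_\s\;.
\end{equation}
\end{definition}

Let $\Psi$ be the product of $\psi_0^\lambda(x_\rho)$ over the $2p$ roots $\rho$ and of $x_u^{\mfn(u)}$ over all $u\in\bar T$. With $\cA$ running over the families of disjoint closed subtrees of $\bar T$ with at least two nodes, define
\begin{equation}\label{e:Epi}
\mathcal E_\pi=\sum_\cA\Big(\Lambda_\cA\prod_{e\notin E(\cA)}H_e\Big)(\Psi)\;.
\end{equation}

\begin{lemma}\label{l:moment}
Assign one of the noises $\xi,\bar\xi$ to each copy of $T$, calling these $\xi^1,\dots,\xi^{2p}$, and let the $C_B$ be the corresponding joint cumulants. Then
\[
\E\prod_{a=1}^{2p}\hat\Pi_0^{\xi^a}\tau(\psi_0^\lambda)=\sum_\pi\mathcal E_\pi\;.
\]
\end{lemma}

\begin{proof}
Expand the expectation in \eqref{e:bphz} into cumulants. By induction on $\#S$, the counterterm $c_S$ is the sum of the $c_S^\pi$ over the partitions of $L(S)$. Insert this into Lemma~\ref{l:bphz} and expand the expectation of the remaining noises as well. For given $\cA$, these partitions together form an arbitrary partition $\pi$ for which all elements of $\cA$ are closed.
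\end{proof}

Every edge and every block occurs exactly once in each term of \eqref{e:Epi}, either explicitly or inside a counterterm. Thus $\mathcal E_\pi$ is multilinear in the $C_B$ and in the kernels of the edges. We may therefore normalize these, and assume until the end of the proof of Theorem~\ref{t:main} that
\begin{equation}\label{e:normal}
\|C_B\|_B\le1\;,\qquad |D^kK_{e,m}|\le2^{m(|\s|-\beta_e+|k|_\s)}\quad\text{for }|k|_\s+|\mfe(e)|_\s\le r\;.
\end{equation}
The kernel $K_{e,m}$ is supported in $\{|x|\le2^{2-m}\}$.

\section{Estimates on renormalization}\label{s:taylor}

All the cancellations we need come from the following lemma. Let $\gamma\in\R\setminus\N$, and let $\eps>0$ be its distance to $\N$. Let $f$ be a smooth function of finitely many variables in $\R^d$. Denote by $P_\gamma f$ the part of its Taylor series at $0$ made of the monomials of degree less than $\gamma$. Let $\cJ$ be a finite set of multi-indices containing $0$, and containing $\ell+1_i$ whenever $|\ell|_\s<\gamma$. For a fixed radius $R$, set
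\[
\|f\|_n=\max_{k\in\cJ}\ \sup\big\{2^{-n|k|_\s}|D^kf(x)|\ :\ |x_u|\le R2^{-n}\text{ for all }u\big\}\;.
\]
Unless stated otherwise, $R=10\,\#T$.

\begin{lemma}\label{l:taylor}
The quantities $\|f-P_\gamma f\|_m$ for $m\ge n$, and $\|P_\gamma f\|_m$ for $m\le n$, are bounded by a constant times $2^{(n-m)\gamma-\eps|n-m|}\|f\|_n$.
\end{lemma}

\begin{proof}
By scaling we may take $n=0$ and $\|f\|_0=1$. For $m\le0$, a monomial of $P_\gamma f$ has a bounded coefficient and degree at most $\gamma-\eps$. Its norm is therefore $O(2^{-m(\gamma-\eps)})$.

For $m\ge0$ and $k\in\cJ$, let $a_k$ be the supremum of $2^{-m|k|_\s}|D^k(f-P_\gamma f)|$ over the region defining $\|\cdot\|_m$. If $|k|_\s>\gamma$, then $D^kP_\gamma f=0$ and $a_k\le2^{-m(\gamma+\eps)}$. If $|k|_\s<\gamma$, then $D^k(f-P_\gamma f)$ vanishes at $0$, so $a_k\lesssim\max_ia_{k+1_i}$ by the mean value theorem. The claim follows by downward induction on $|k|_\s$.
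\end{proof}

\begin{lemma}\label{l:flow}
Let $(M_n)_{n\ge0}$ be compactly supported distributions, and set $\Delta_m=M_{m-1}-M_m$. Assume that
\begin{enumerate}
\item[(i)] $|\Delta_m(f)|\lesssim2^{m\gamma}\|f\|_m$ for $m\ge1$;
\item[(ii)] $|M_0(x^k)|\lesssim1$ for $|k|_\s<\gamma$;
\item[(iii)] $M_m(f)\to0$ as $m\to\infty$ whenever $P_\gamma f=0$.
\end{enumerate}
Then $|M_n(f)|\lesssim2^{n\gamma}\|f\|_n$ for all $n\ge0$.
\end{lemma}

\begin{proof}
With $P=P_\gamma f$, condition (iii) gives
\[
M_n(f)=M_0(P)-\sum_{1\le m\le n}\Delta_m(P)+\sum_{m>n}\Delta_m(f-P)\;.
\]
By Lemma~\ref{l:taylor}, the term with index $m\ge0$ is bounded by a multiple of $2^{n\gamma-\eps|n-m|}\|f\|_n$.
\end{proof}

As a first application, we treat the covariances, which need not be integrable uniformly in the regularization.

\begin{corollary}\label{c:pair}
Let $B=\{u,v\}$ be an allowed pair, and let $\|C\|_B\le1$, where $C$ is smooth or is a second cumulant of an element of $\mathscr N_N$. With $\gamma=\gamma_B$ and the smallest possible $\cJ$, one has
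\begin{equation}\label{e:pair1}
|C^\circ(\chi_nf)|\lesssim2^{n\gamma_B}\|f\|_n\;.
\end{equation}
Consequently, for smooth compactly supported $F$,
\begin{equation}\label{e:pair2}
\big|C\big(\chi_n(x_v-x_u)F\big)\big|\lesssim2^{n\gamma_B}\int\max_{k_u,k_v\in\cJ_0}\ \sup_{|x_v-x_u|\le R2^{-n}}2^{-n|k|_\s}|D^kF|\;dx_u\;.
\end{equation}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{l:flow} to $M_n=\chi_nC^\circ$. On the support of $\chi_{m-1}-\chi_m$ one has $|C^\circ|\le2^{m\omega_B(B)}$, which gives (i). Condition (ii) is \eqref{e:diag}. If $P_\gamma f=0$, then $C^\circ f$ is integrable near $0$, which gives (iii).

For \eqref{e:pair2}, take $f(x)=\int F(y,y+x)\,dy$. An integration by parts shows that $D^{\ell+1_i}f(x)=-\int(D_u^{1_i}D_v^\ell F)(y,y+x)\,dy$.
\end{proof}

\section{Summing over scales}\label{s:scales}

Given a scaled forest $\cS$ and a smooth function $F$ on $(\R^d)^U$, write $k_{S_i}$ for the restriction of a multi-index $k$ to $S_i$, and set
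\[
\|F\|_\cS=\max\Big\{\|D^kF\|_\infty\prod_i2^{-n_i|k_{S_i}|_\s}\ :\ |k_{S_i}|_\s\le|\s|\#S_i\text{ and }k_{\rho_{S_i}}\in\cJ_0\text{ for all }i\Big\}\;.
\]
We say that $F$ is \emph{localized} if $|x_u|\lesssim2^{-n_i}$ on its support, for all $i$ and all $u\in S_i$. The constant in this condition is arbitrary but fixed, and the other implicit constants may depend on it. The aim of this section is the following result.

\begin{proposition}\label{p:main}
For every scaled forest $\cS$ and every localized $F$,
\begin{equation}\label{e:forest}
|W_\cS(F)|\lesssim\|F\|_\cS\prod_i2^{-n_i(|S_i|_\s+|\s|)}\;.
\end{equation}
For every closed subtree $S$ with $\#S\ge2$, and with $\cJ=\{k:|k|_\s\le|\s|\#S\}$,
\begin{equation}\label{e:vertex}
|M_{S,n}^\circ(f)|\lesssim2^{-n|S|_\s}\|f\|_n\;.
\end{equation}
\end{proposition}

\subsection{Reorganizing the sum}

Fix $\cS$. A \emph{scale assignment} $\bn$ gives each edge $e\in E(S_i)$ an integer $n_e\ge n_i$. The \emph{pieces at level $n$} are the connected components of $U$ when only the edges with $n_e\ge n$ are kept. A piece is \emph{large} if it has at least two nodes. We call $\bn$ \emph{reduced} if, for all $i$ and all $n>n_i$, no large piece of $S_i$ at level $n$ is closed.

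\begin{lemma}\label{l:resum}
One has
\begin{equation}\label{e:resum}
W_\cS=\sum_{(\cX,\bn)}\ \prod_{A\in\cX}M_{A,m(A)}\prod_{\substack{B\in\pi\\B\subset U\setminus\bigcup\cX}}C_B\prod_{e\notin E(\cX)}K_{e,n_e}\;,
\end{equation}
where the sum is over a set of pairs $(\cX,\bn)$ with the following properties. The assignment $\bn$ is reduced. The family $\cX$ consists of disjoint closed subtrees of the $S_i$ with at least two nodes. For $A\in\cX$, all edges of $A$ have the scale $m(A)$, and no edge touching $A$ has a larger scale.
\end{lemma}

\begin{proof}
In \eqref{e:W}, expand $K_e^{>n_i}=\sum_{l_e>n_i}K_{e,l_e}$ and put $l_e=\infty$ for $e\in E(\cA)$. This writes $W_\cS$ as a sum over the labellings with $n_i<l_e\le\infty$ on $E(S_i)$ for which the edges labelled $\infty$ form closed subtrees.

The \emph{boundary edges} of a subtree $A\subset S_i$ are the edges of $S_i$ with exactly one end in $A$. Let $m(A)$ be the largest of $n_i$ and the labels of the boundary edges. Call $A$ a \emph{cluster} if $\#A\ge2$ and all labels in $E(A)$ exceed $m(A)$. Two clusters are nested or disjoint, since otherwise each would contain a boundary edge of the other. Let $\cX$ be the family of maximal closed clusters. All edges labelled $\infty$ lie in $E(\cX)$. Define $\bn$ by lowering the labels in $E(A)$ to $m(A)$, for each $A\in\cX$.

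We claim that $\cX$ does not change if we modify the labels in the sets $E(A)$, $A\in\cX$, while keeping them above $m(A)$. Each $A\in\cX$ remains a cluster. Let $V$ be a cluster of the new labelling that is not contained in an element of $\cX$. Then $V$ strictly contains every $A\in\cX$ that it meets, and so contains a boundary edge of $A$. Hence neither the least label in $E(V)$ nor $m(V)$ involves the modified labels. Thus $V$ was already a cluster, and it is not closed. This proves the claim. Summing over the modified labels produces $M_{A,m(A)}$, and gives \eqref{e:resum}.

It remains to see that $\bn$ is reduced. Let $V\subset S_i$ be a large piece at a level $n>n_i$. If $V$ meets some $A\in\cX$, then $m(A)\ge n>n_i$, so $V$ contains $A$ together with a boundary edge of $A$. It follows that $V$ is a cluster of the original labelling and is not contained in an element of $\cX$. Therefore it is not closed.
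\end{proof}

\subsection{Power counting}

Given $\bn$ and $u\in S_i$, let $m_u$ be the largest of $n_i$ and the scales of the edges at $u$. For a block $B=\{u,v\}$, let $m_B=m_u\vee m_v$, and let $\bar w_B$ be the product \eqref{e:weight} restricted to $n\le m_B$. For larger blocks let $\bar w_B=w_B$. Define
\[
I(\bn)=\int_{\Omega(\bn)}\prod_e2^{n_e(|\s|-\beta_e)}\prod_{B\in\pi,\,B\subset U}\bar w_B(x_B)\;dx\;.
\]
Here $\Omega(\bn)$ is the set where $|x_{e_p}-x_{e_c}|\le R'2^{-n_e}$ for all edges $e$ of $\cS$ and $|x_u|\le R'2^{-n_i}$ for all $u\in S_i$. The radius $R'$ is arbitrary but fixed.

\begin{lemma}\label{l:count}
The sum of $I(\bn)$ over all reduced $\bn$ is bounded by a multiple of $\prod_i2^{-n_i(|S_i|_\s+|\s|)}$.
\end{lemma}

\begin{proof}
Fix a reduced $\bn$ and a point $x\in\Omega(\bn)$ with distinct coordinates, and add a node $\star$ with $x_\star=0$. For $n\ge1$, the \emph{sub-blocks at level $n$} are the elements of the partitions $\cP_n(x_B)$, except that a pair $B$ with $m_B<n$ is split into singletons. The trees $S_i$ with $n_i\ge n$ are pieces at level $n$, and we call them \emph{pinned}.

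Let $\cQ_n$ be the finest partition of $U\sqcup\{\star\}$ in which every piece and every sub-block lies within one class, and all pinned pieces lie in the class of $\star$. Let $\cQ_n^0$ be the partition in which $\star$ and the pinned pieces form one class and all other classes are singletons. We split the integral according to the sequence $(\cQ_n)_{n\ge1}$.

\medskip\noindent\emph{Volume.} The partitions $\cQ_n$ become finer as $n$ grows, and two points in the same class of $\cQ_n$ are at distance $O(2^{-n})$. Order the nodes, starting with $\star$. For $u\in U$, let $q_u$ be the last level at which $u$ shares a class with an earlier node, with $q_u=0$ if there is none. Given the earlier points, $x_u$ is confined to a volume $O(2^{-|\s|q_u})$. The number of $u$ with $q_u\ge n$ is $\sum_{Q\in\cQ_n}(\#Q-1)$. So the set of $x$ giving rise to a prescribed sequence has volume at most a constant times
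\begin{equation}\label{e:vol}
\prod_{n\ge1}\prod_{Q\in\cQ_n}2^{-|\s|(\#Q-1)}\;.
\end{equation}

The integrand is also a product over levels. Level $n$ contributes $2^{|\s|-\beta_e}$ for every edge with $n_e\ge n$, and $2^{\omega_B(A)}$ for every sub-block $A$ of a block $B$. The product of \eqref{e:vol} with the integrand is therefore $\prod_n\prod_{Q\in\cQ_n}2^{-\deg Q}$, where
\[
\deg Q=\sum_{\text{pieces }V\subset Q}\big(|V|_\s+|\s|\big)-|\s|\,\mathbf 1_{\star\notin Q}+\sum_{\text{sub-blocks }A\subset Q}\big(-|\mft(A)|_\s-\omega_B(A)\big)\;.
\]
The terms of the last sum are non-negative. The terms of the first sum are positive, and they exceed $|\s|/2$ for large pieces, by \eqref{e:super}.

\medskip\noindent\emph{Degrees.} A class consisting of one node has degree $0$. We claim that $\deg Q>0$ if $\star\notin Q$ and $\#Q\ge2$. There are four cases.
\begin{enumerate}
\item $Q$ contains at least two large pieces. Then the first sum exceeds $|\s|$.
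\item $Q$ contains no large piece. Then $Q$ is a sub-block of some block $B$. If $B$ were a pair, we would have $n\le m_B$, which puts one of its nodes in a large or pinned piece. So $\#B\ge3$, and $\deg Q=(\#Q-1)|\s|-\omega_B(Q)>0$ by Assumption~\ref{a:omega}.
\item $Q$ is a single large piece $V$. It is not pinned and $\bn$ is reduced, so $V$ is not closed. It thus contains a sub-block which is a proper subset of its block, and $\deg Q\ge|V|_\s+h(V)>0$.
\item $Q$ contains exactly one large piece $V$, and $D=Q\setminus V$ is non-empty. The pieces of $Q$ are connected through sub-blocks, so $D$ consists of noise nodes and every sub-block in $Q$ meets $V$. If one of these sub-blocks is a singleton, then again $\deg Q\ge|V|_\s+h(V)>0$. Otherwise they partition $L(V)\sqcup D$ into allowed sets, and
\[
\deg Q\ge|V|_\s+|\mft(D)|_\s+|\s|\#D\ge|V|_\s+j(V)>0\;.
\]
\end{enumerate}
The class of $\star$ has degree at least $\sum_{i:\,n_i\ge n}(|S_i|_\s+|\s|)$, and strictly more if it contains a piece that is not pinned. Degrees take finitely many values, so there is $\eps>0$ such that
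\[
\sum_{Q\in\cQ_n}\deg Q\ge\sum_{i:\,n_i\ge n}\big(|S_i|_\s+|\s|\big)+\eps\,\mathbf 1_{\cQ_n\ne\cQ_n^0}\;.
\]
If $a$ is the number of levels with $\cQ_n\ne\cQ_n^0$, the contribution of $\bn$ and $(\cQ_n)_n$ is thus at most a constant times $2^{-\eps a}\prod_i2^{-n_i(|S_i|_\s+|\s|)}$.

\medskip\noindent\emph{Summation.} The sequence $(\cQ_n)_n$ is determined by the last level at which each pair of nodes shares a class. This level exceeds the corresponding one for $(\cQ_n^0)_n$ by a number between $0$ and $a$. In particular $n_i\le n_e\le n_i+a$ for $e\in E(S_i)$. The number of choices of $\bn$ and $(\cQ_n)_n$ with given $a$ is therefore polynomial in $a$, and the sum converges.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Proposition~\ref{p:main}]
We prove two implications for every $q\ge1$. Since \eqref{e:vertex} is vacuous for trees with one node, they give the result.

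\medskip\noindent\emph{Step 1: \eqref{e:vertex} for trees with at most $q$ nodes implies \eqref{e:forest} for forests of such trees.}
By Lemma~\ref{l:count}, it suffices to bound the term $(\cX,\bn)$ of \eqref{e:resum}, tested against $F$, by a multiple of $\|F\|_\cS I(\bn)$. Let $\Phi=F\prod_{e\notin E(\cX)}K_{e,n_e}$. For the multi-indices appearing in $\|F\|_\cS$, \eqref{e:normal} gives
\begin{equation}\label{e:Phi}
|D^k\Phi|\lesssim\|F\|_\cS\prod_u2^{m_u|k_u|_\s}\prod_{e\notin E(\cX)}2^{n_e(|\s|-\beta_e)}\;.
\end{equation}
On the support of $\Phi$, all the constraints defining $\Omega(\bn)$ hold, except possibly those of the edges in $E(\cX)$.

For each block $B=\{u,v\}$ outside $\bigcup\cX$, write $C_B=\chi_{m_B}C_B+(1-\chi_{m_B})C_B$, with the cutoff evaluated at $x_v-x_u$. The second term is bounded by $\bar w_B$. Expand the product, and call \emph{atoms} the elements of $\cX$ and the pairs for which the first term was chosen. An atom has a scale $m$, equal to $m(A)$ or $m_B$, and $m_u\le m$ for all its nodes. It also has a base node, which is the root of $A$ or the node $u$ of the pair.

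The atoms are disjoint from each other and from the remaining blocks. We can therefore apply \eqref{e:vertex} and \eqref{e:pair2} to them one after the other, and only $\Phi$ gets differentiated. The multi-indices that arise are covered by \eqref{e:Phi}, because the root of $S_i$ is the base node of any element of $\cX$ containing it. Each atom contributes a factor $2^{-m|A|_\s}$ or $2^{m\gamma_B}$. What remains is an integral over the base nodes and the nodes outside the atoms. Its integrand involves the values of $\Phi$ and its derivatives when the other nodes of each atom are within $R2^{-m}$ of the base node. We bound these values by \eqref{e:Phi} and the remaining blocks by $\bar w_B$.

Now restore the integration over each node $u$ of an atom other than its base node $b$, by writing
\[
1=\mathrm{const}\cdot2^{m|\s|}\int\mathbf 1\{|x_u-x_b|\le2^{-m-1}\}\,dx_u\;.
\]
Every constraint in $\Omega(\bn)$ involving $u$ has scale at most $m$, so the resulting points lie in $\Omega(\bn)$ if $R'$ is large enough. At these points $\bar w_B\ge2^{-m|\mft(B)|_\s}$ for every block $B$ in the atom. Hence
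\[
2^{-m|A|_\s}\,2^{m|\s|(\#A-1)}\le\prod_{e\in E(A)}2^{n_e(|\s|-\beta_e)}\prod_{B\subset A}\bar w_B\qquad\text{and}\qquad2^{m\gamma_B}\,2^{m|\s|}\le\bar w_B
\]
for the two kinds of atoms. These are exactly the missing factors of $I(\bn)$.

\medskip\noindent\emph{Step 2: \eqref{e:forest} for forests of trees with at most $q$ nodes implies \eqref{e:vertex} for $\#S=q+1$.}
We apply Lemma~\ref{l:flow} to $M_{S,n}^\circ$ with $\gamma=-|S|_\s$. The set $\cJ$ is large enough, since $\gamma<|\s|/2$. Condition (ii) is \eqref{e:bphzpi}. Condition (iii) holds because $M_{S,m}=c_S^\pi$ for $m\ge n_{\max}$.

For (i), expand $K_e^{>m-1}=K_{e,m}+K_e^{>m}$ in \eqref{e:W}. This gives
\[
(M_{S,m-1}-M_{S,m})(F)=\sum_{\emptyset\ne\cC\subset E(S)}W_{\cS(\cC,m)}\Big(F\prod_{e\in\cC}K_{e,m}\Big)\;,
\]
where $\cS(\cC,m)$ consists of the $\#\cC+1$ components $S_i$ of $S$ without the edges $\cC$, all with scale $m$. They have at most $q$ nodes.

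The distribution $\Delta_m=M_{S,m-1}^\circ-M_{S,m}^\circ$ is supported where $|x_u|\le4\#T\,2^{-m}$ for all $u$. After multiplying by a cutoff, we may thus assume that $f$ is supported in the region defining $\|f\|_m$. Take $F(x)=\phi_0^{2^{-m}}(x_{\rho_S})f((x_u-x_{\rho_S})_u)$, for a fixed smooth compactly supported $\phi$ of integral $1$. Then $F$ is localized and the left-hand side above equals $\Delta_m(f)$. By \eqref{e:forest}, the term $\cC$ is bounded by a multiple of
\[
\|f\|_m\,2^{m|\s|}\prod_{e\in\cC}2^{m(|\s|-\beta_e)}\prod_i2^{-m(|S_i|_\s+|\s|)}=2^{-m|S|_\s}\|f\|_m\;.\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We show that, under the normalization \eqref{e:normal},
\begin{equation}\label{e:Ebound}
|\mathcal E_\pi|\lesssim\lambda^{2p|\tau|_\s}\;.
\end{equation}
Choose $n_\lambda\in\N$ with $2^{-n_\lambda-1}<\lambda\le2^{-n_\lambda}$. For every $n\ge0$ we have
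\begin{equation}\label{e:split}
H_e=K_e^{>n}+\sum_{l\ge1}H_{e,l}^n\;,\qquad
H_{e,l}^n(y,w)=\mathbf 1_{l\le n}K_{e,l}(y-w)-\sum_{|k|_\s<\gamma_e}\frac{y^k}{k!}D^kK_{e,l}(-w)\;.
\end{equation}
Suppose that $|y|\lesssim2^{-n}$. Then $H_{e,l}^n(y,w)$ vanishes unless $|w|\lesssim2^{-l}$. As a function of $y$, it is the Taylor remainder of $K_{e,l}(\cdot-w)$ if $l\le n$, and minus its Taylor polynomial if $l>n$. We apply Lemma~\ref{l:taylor} to $D_w^{k'}K_{e,l}(\cdot-w)$, passing from the scale $l$ to the scale $n$. In both cases we obtain
\begin{equation}\label{e:H}
|D_y^kD_w^{k'}H_{e,l}^n(y,w)|\lesssim2^{n|k|_\s+l|k'|_\s}\,2^{l(|\s|-\beta_e)}\,2^{(l-n)\gamma_e-\eps|l-n|}
\end{equation}
for $|k|_\s\le|\s|(\#T-1)$ and $k'\in\cJ_0$. This uses derivatives of $K_{\mft(e)}$ of degree at most $|\mfe(e)|_\s+\max\{|\s|\#T,\gamma_e+2|\s|\}\le r$.

In each term of \eqref{e:Epi}, apply \eqref{e:split} to the edges outside $E(\cA)$, going from the roots to the leaves. Say that $e$ is \emph{cut}, with label $l_e$, if the term $H^n_{e,l_e}$ is chosen. The value of $n$ used for $e$ is the label $l_e^-$ of the nearest cut edge between $e$ and the root, with $l_e^-=n_\lambda$ if there is none.

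Removing the set $\cC$ of cut edges splits $\bar T$ into subtrees $S_i$. Give $S_i$ the scale $n_i=l_e$ if its root is the child of the cut edge $e$, and $n_i=n_\lambda$ if it contains a root of $\bar T$. This defines a scaled forest $\cS$. For fixed $\cC$ and fixed labels, $\cA$ runs over the same families as in \eqref{e:W}. Therefore
\begin{equation}\label{e:cut}
\mathcal E_\pi=\sum_{\cC\subset E(\bar T)}\ \sum_{(l_e)_{e\in\cC}}W_\cS\Big(\Psi\prod_{e\in\cC}H_{e,l_e}^{l_e^-}\Big)\;.
\end{equation}

On the support of $W_\cS$, the nodes of $S_i$ are within $O(2^{-n_i})$ of each other. Starting from the roots and using the support of $H^n_{e,l}$, we see that only points with $|x_u|\lesssim2^{-n_i}$ for $u\in S_i$ contribute to \eqref{e:cut}. We may thus insert cutoffs that make the argument of $W_\cS$ localized. By \eqref{e:forest} and \eqref{e:H}, each term of \eqref{e:cut} is bounded by a multiple of
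\[
2^{2pn_\lambda|\s|}\prod_i2^{-n_i(|S_i|_\s+|\mfn(S_i)|_\s+|\s|)}\prod_{e\in\cC}2^{l_e(|\s|-\beta_e)+(l_e-l_e^-)\gamma_e}\prod_{e\in\cC}2^{-\eps|l_e-l_e^-|}\;.
\]
Let $\Gamma_i$ be the sum of $\gamma_{e'}$ over the cut edges $e'$ whose parent is in $S_i$. If $S_i$ is entered by the cut edge $e$, then $\gamma_e=\beta_e+|S_i|_\s+|\mfn(S_i)|_\s+\Gamma_i$. So, outside the last product, the total coefficient of $l_e$ in the exponent is zero. If $S_i$ contains a root, then $|\tau|_\s=|S_i|_\s+|\mfn(S_i)|_\s+\Gamma_i$. The bound therefore equals
\[
2^{-2pn_\lambda|\tau|_\s}\prod_{e\in\cC}2^{-\eps|l_e-l_e^-|}\;.
\]
Summing over the labels, starting from the leaves, gives \eqref{e:Ebound}.

By multilinearity, we have in general
\begin{equation}\label{e:multi}
|\mathcal E_\pi|\lesssim\|K\|^{2p}\lambda^{2p|\tau|_\s}\prod_{B\in\pi}\|C_B\|_B\;.
\end{equation}
As $\pi$ has at most $N/2$ blocks, Lemma~\ref{l:moment} gives \eqref{e:main1}.

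For \eqref{e:main2}, expand the power into $2^{2p}$ mixed moments, whose signs add up to zero. We may then subtract from each of them the moment in which all copies use $\xi$. For each $\pi$, write this difference as a telescoping sum over the blocks. Every term has one block equal to $C_B-C_B^\xi$, of norm at most $\|\xi;\bar\xi\|_N$, while its other blocks have norm at most $\|\xi\|_N+\|\xi;\bar\xi\|_N$. We conclude by \eqref{e:multi}.
\end{proof}

For the second theorem we use the deterministic part of the Kolmogorov criterion for models \cite[Props.~3.31 and~3.32, Thm~5.14, and the proof of Thm~10.7]{Hai14}, which reads as follows. Let $\varphi$ be a sufficiently regular compactly supported wavelet scaling function. For a compact set $\mathfrak K$, put
\[
[\Pi]_{\mathfrak K}=\max_{|\tau|_\s<0}\ \sup_{n\ge0}\ \sup_{z\in\mathfrak K\cap2^{-n\s}\mathbf Z^d}2^{n|\tau|_\s}\big|\Pi_z\tau(\varphi_z^{2^{-n}})\big|\;,
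\]
with degrees taken in $\mathscr T$. For each of the pseudometrics defining the topology of models there is a $\mathfrak K$ such that the distance between two admissible models is at most a constant times $[\Pi-\bar\Pi]_{\mathfrak K}$. The constant depends only on an upper bound for $[\Pi]_{\mathfrak K}+[\bar\Pi]_{\mathfrak K}$.

\begin{proof}[Proof of Theorem~\ref{t:cont}]
Fix a smooth $\eta$ of integral $1$ supported in the unit ball. Put $\eta_\ell=\eta_0^{2^{-\ell}}$, the rescaling of $\eta$ at the origin, and $\xi_\ell=\xi*\eta_\ell$ for $\ell\ge4$. Let $\|\xi\|'_N\le\Theta$.

By hypothesis, none of the numbers $-|S|_\s$, $\gamma_e$, $\gamma_B$ meets $\N$ as the penalization varies from $0$ to $2\kappa$. The formula of Lemma~\ref{l:bphz} is thus the same for all these penalizations. We apply Theorem~\ref{t:main} with the $\kappa$-penalized data, and bound the norms of $\xi_\ell$ by Lemma~\ref{l:moll} below. A tree of negative degree contains a noise, so its $\kappa$-penalized degree exceeds its degree in $\mathscr T$ by at least $\underline\kappa$. Bounding the suprema by sums and using $\sum_n2^{n(|\s|-2p\underline\kappa)}<\infty$, we obtain, for some $\delta>0$,
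\[
\E\big[\hat\Pi^{\xi_\ell}\big]_{\mathfrak K}^{2p}\lesssim1\;,\qquad\E\big[\hat\Pi^{\xi_\ell}-\hat\Pi^{\xi_{\ell+1}}\big]_{\mathfrak K}^{2p}\lesssim2^{-\delta\ell}\;.
\]
The constants depend on $\xi$ only through $\Theta$. By the triangle inequality in $L^{2p}$ and the criterion above, $Z^{\xi_\ell}$ converges in probability as $\ell\to\infty$, uniformly over $\|\xi\|'_N\le\Theta$. We define $Z^\xi$ to be the limit.

By Lemma~\ref{l:bphz} and the same criterion, the BPHZ model of a smooth noise is a continuous function of its realization in $\mathcal C^\infty_{\mathrm{loc}}$ and of the constants $g$. These constants are polynomials in integrals of moments of order at most $N/2$ of the derivatives of the noise. For smooth $\xi$ it follows that the limit is the usual BPHZ model.

Now let $\xi^{(n)}\to\xi$ as in the statement, and fix $\ell$. The cumulant bounds and \eqref{e:pair1} show that each $D^k\xi_\ell^{(n)}(x)$ is bounded in $L^N$, uniformly in $n$ and $x$. It therefore converges to $D^k\xi_\ell(x)$ in $L^q$ for all $q<N$. By dominated convergence and Sobolev embedding, the constants $g$ converge and $\xi_\ell^{(n)}\to\xi_\ell$ in probability in $\mathcal C^\infty_{\mathrm{loc}}$. Hence $Z^{\xi_\ell^{(n)}}\to Z^{\xi_\ell}$ in probability for each $\ell$. As the convergence in $\ell$ is uniform in $n$, we get $Z^{\xi^{(n)}}\to Z^\xi$.

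Finally, $\xi_\ell\to\xi$, and $\|\xi_\ell\|_N'$ is bounded by Lemma~\ref{l:moll}. Any extension with the stated property must therefore be given by our limit.
\end{proof}

\appendix

\section{Bounds on mollified noises}

We only need to compare mollifications at neighboring scales. A superscript $\kappa$ indicates that the $\kappa$-penalized data are used.

\begin{lemma}\label{l:moll}
In the setting of Theorem~\ref{t:cont}, let $\xi\in\mathscr N_N$ and $\delta=\underline\kappa\wedge\frac12$. Uniformly in $\ell\ge4$,
\[
\|\xi_\ell\|_N^\kappa\le\|\xi_\ell\|_N'\lesssim\|\xi\|_N'\;,\qquad\|\xi_\ell;\xi_{\ell+1}\|_N^\kappa\lesssim2^{-\delta\ell}\|\xi\|_N'\;.
\]
\end{lemma}

\begin{proof}
The first inequality holds because $w_B\le w_B^\kappa$ and the range of $k$ in \eqref{e:diag} is not affected by the penalization. Let $C$ be a cumulant of $\xi$, indexed by $B$. The remaining bounds are linear in $C$, so we normalize its contribution to $\|\xi\|'_N$ to be $1$. A joint cumulant $\tilde C$ of $\xi_\ell$ and $\xi_{\ell+1}$ is obtained by convolving $C$ in each variable with $\eta_\ell$ or $\eta_{\ell+1}$. We first show that
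\begin{equation}\label{e:moll}
|\tilde C(x)|\lesssim w_B(x)\;.
\end{equation}

Let $\#B\ge3$. Then $|\tilde C(x)|$ is bounded by a multiple of the average of $w_B(y)$ over the set where $|y_u-x_u|\le2^{-\ell}$ for all $u$. For $n\le\ell-2$, the partition $\cP_n(y)$ lies between $\cP_{n-2}(x)$ and $\cP_{n+2}(x)$. By stability, and since $\omega_B\ge0$, the levels $n\le\ell$ contribute $O(w_B(x))$ to $w_B(y)$. As in \eqref{e:vol}, the proportion of $y$ with prescribed $(\cP_n(y))_{n>\ell}$ is at most a constant times $\prod_{n>\ell}\prod_{A\in\cP_n}2^{-|\s|(\#A-1)}$. By Assumption~\ref{a:omega}, this outweighs the factors $2^{\omega_B(A)}$ by $2^{-\eps}$ at each level $n>\ell$ where $\cP_n$ is not the partition into singletons. The number of sequences with $a$ such levels is polynomial in $a$, so the levels $n>\ell$ have a bounded average. This proves \eqref{e:moll}.

Let $B$ be a pair. If $d(x)\ge2^{2-\ell}$, then \eqref{e:moll} follows from stability. Otherwise $\tilde C(x)$ is $C^\circ$ tested against a bump function at scale $2^{-\ell}$, supported where $\chi_{\ell-3}=1$. Then \eqref{e:pair1} gives $|\tilde C(x)|\lesssim2^{\ell(\gamma_B+|\s|)}\lesssim w_B(x)$.

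To bound $\partial_{x_{u,i}}\tilde C$, put the derivative on $C$ if $d(x)\ge2^{2-\ell}$. Otherwise put it on the mollifier, where it costs $2^{\ell\s_i}\lesssim d(x)^{-\s_i}$, and repeat the proof of \eqref{e:moll}.

Next we compare $\tilde C$ with $C$. If $d(x)\ge2^{-\ell/2}$, the bound on the first derivatives and stability give $|\tilde C(x)-C(x)|\lesssim2^{-\ell/2}w_B(x)$. If $d(x)<2^{-\ell/2}$, then $\cP_n(x)$ has a class with at least two elements for every $n\le\ell/2$. In that case $w_B(x)\lesssim2^{-\underline\kappa\ell}w_B^\kappa(x)$, and \eqref{e:moll} gives $|\tilde C(x)|+|C(x)|\lesssim2^{-\underline\kappa\ell}w_B^\kappa(x)$. In both cases $|\tilde C-C|\lesssim2^{-\delta\ell}w_B^\kappa$.

It remains to consider \eqref{e:diag}. For a pair, $(\tilde C-C)^\circ(\chi x^k)$ is $C^\circ$ tested against the difference between $\chi x^k$ and a mollification of it. This difference has bounded support and is $O(2^{-\ell})$ in every $\mathcal C^r$ norm. By \eqref{e:pair1} with $n=0$, the result is $O(2^{-\ell})$.

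Altogether $\|\tilde C-C\|_B^\kappa\lesssim2^{-\delta\ell}$ for every joint cumulant $\tilde C$, and the lemma follows.
\end{proof}

\section{Symbolic index}

\begin{center}
\begin{tabular}{lll}
\toprule
Symbol & Meaning & Section\\
\midrule
$|S|_\s$ & Degree of a subtree, without node decorations & 2.1\\
$\beta_e$, $\gamma_e$ & Degree of an edge, and of the branch it carries & 2.1\\
$\omega_B$, $w_B$ & Exponents and weight bounding a cumulant & 2.2\\
$\gamma_B$ & Degree of divergence of a covariance & 2.2\\
$M^\circ$ & $M$ with its distinguished variable fixed at $0$ & 2.2\\
$h(S)$, $j(S)$ & Gains for a subtree that is not closed & 2.3\\
$\cJ_0$ & Derivatives required of the test function & 2.4\\
$K_{e,m}$, $K_e^{>n}$, $H_e$ & Dyadic, short-range and recentered kernels & 3.1\\
$W_\cS$, $M_{S,n}$ & Amplitude of a scaled forest, effective vertex & 3.2\\
$\mathcal E_\pi$ & Contribution of the partition $\pi$ to a moment & 3.2\\
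\bottomrule
\end{tabular}
\end{center}

\end{document}
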